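\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\cO{\mathcal{O}}
\def\fP{\mathfrak{P}}
\def\fa{\mathfrak{a}}
\def\fq{\mathfrak{q}}
\def\PGL{{\rm PGL}}
\def\SL{{\rm SL}}
\def\GU{{\rm GU}}
\def\PU{{\rm PU}}
\def\SO{{\rm SO}}
\def\Sp{{\rm Sp}}
\def\Cl{{\rm Cl}}
\def\odd{{\rm odd}}
\def\G{\Gamma}
\def\e{\varepsilon}
\def\Gt{\widetilde{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\title{The densest lattices in $\PGL_n$ over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq3$ we determine the lattices of smallest covolume in $\PGL_n(\Q_2)$. There are two when $n$ is odd and one when $n$ is even. Over an arbitrary $p$-adic field we express the smallest covolume as the minimum of an explicit quantity over an effectively bounded set of CM fields, and we count the lattices attaining it. For $\Q_p$ we identify the minimizing field for all $n\geq3$ when $p$ lies in a set of primes of density $15/16$, and for all large $n$ when $p$ is arbitrary.
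\end{abstract}

\maketitle

Allcock and Kato \cite{AK} proved that the group behind Mumford's fake projective plane \cite{Mumford} is one of exactly two densest lattices in $\PGL_3(\Q_2)$, both of covolume $1/21$. Here ``densest'' means of smallest covolume, lattices are counted up to conjugacy, and Haar measure on $\PGL_n(K)$ gives mass~$1$ to $\PGL_n(\cO_K)$. We treat the same problem for every $n\geq3$ and every finite extension $K$ of $\Q_p$.

Over $\Q_2$ the answer is uniform in $n$ (theorem~\ref{thm-Q2}). If $\chi$ is the quadratic character of conductor~$7$, then the smallest covolume in $\PGL_n(\Q_2)$ is
\begin{equation}
\label{eq-Q2}
\frac{a_n}{2^{n-1}}\,
\bigl|\zeta(-1)L(-2,\chi)\zeta(-3)L(-4,\chi)\cdots\bigr|
\qquad\hbox{($n-1$ factors)},
\end{equation}
where $a_n$ is $1$, $2$ or $7^{n/2}-1$ according to whether $n$ is odd, $0$ mod~$4$ or $2$ mod~$4$. For $n=3,\dots,8$ this is
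$$
\frac1{21},\quad\frac1{2520},\quad\frac1{315},\quad\frac{19}{8820},\quad\frac{73}{19845},\quad\frac{73}{4762800}.
$$
For even $n$ the densest lattice is unique. For odd $n$ there are exactly two, and they are commensurable. All of them are projective isometry groups of explicit Hermitian lattices over $\Q(\sqrt{-7})$.

For general $K$, each lattice is associated to a CM subfield $\ell$ of $K$. Theorem~\ref{thm-one-field} gives the exact smallest covolume $\mu_n(\ell)$ for each $\ell$, and the number of lattices attaining it. Theorem~\ref{thm-all-K} reduces the choice of $\ell$ to a finite search. Some search is unavoidable, because for fixed $n$ no finite list of fields serves for all $\Q_p$. On the other hand, for fixed $p$ and large $n$ the winner is the imaginary quadratic subfield of $\Q_p$ of smallest discriminant (theorem~\ref{thm-large}). In theorem~\ref{thm-table} we carry out the search for all $n\geq3$ and a set of primes of density $15/16$, which includes every $p<47$. We also obtain, for each $n$, the sharp lower bound valid for all $K$ at once; for $n=3$ it is $1/864$. We do not carry out the search for the remaining $K$, and we do not consider $n=2$ or positive characteristic.

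The subject goes back to Siegel's work on Fuchsian groups \cite{Siegel}. For $\SL_2$ over nonarchimedean fields it was taken up by Lubotzky \cite{Lubotzky}, Lubotzky and Weigel \cite{LW} and, for dyadic fields, Du \cite{Du}. In higher rank, Salehi Golsefidy \cite{Golsefidy} treated simply connected Chevalley groups in positive characteristic and Thilmany \cite{Thilmany} treated $\SL_n(\mathbb{R})$. As far as we know, $\PGL_3(\Q_2)$ was the only $p$-adic group $\PGL_n(K)$ with $n\geq3$ whose densest lattices had been determined. Mohammadi and Salehi Golsefidy \cite{MSG} solved the related problem of finding the vertex-transitive lattices on buildings of dimension at least~$4$.

The argument in \cite{AK} rests on the finite subgroups of $\PGL_3(\Q_2)$. Ours uses instead Prasad's volume formula \cite{Prasad} and the strategy of Borel and Prasad \cite{BP}. The closest precedents concern $\PU(n,1)$. Prasad and Yeung \cite{PY} computed the local factors and many of the $L$-values that we meet in type $A_2$, and Stover \cite{Stover} found the densest arithmetic lattice in $\PU(2,1)$. Emery and Stover \cite{ES} proved an analogue of theorem~\ref{thm-one-field} for non-cocompact arithmetic lattices in $\PU(n,1)$, where $\ell$ is imaginary quadratic. In our setting $\ell$ has arbitrary degree, division algebras occur, and a parity obstruction can force a bad prime. We work directly in the adjoint group, which makes it possible to account for all this exactly.

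\section{Point stabilizers in $p$-adic unitary groups}
\label{sec-local}

Fix $n\geq3$ and put $m=\lfloor n/2\rfloor$. In this section $F$ is a $p$-adic field with residue field $\F_q$, and $E$ is a quadratic \'etale $F$-algebra, called split, inert or ramified as usual. Let $(A,\sigma)$ be a central simple $E$-algebra of degree $n$ with unitary involution. In the split case this amounts to a central simple $F$-algebra $A_0$, with $A=A_0\times A_0^{\rm op}$. Let $G$ be the adjoint group ${\rm PGU}(A,\sigma)$ and $\Gt$ its simply connected cover.

We recall some Bruhat-Tits theory from \cite{Tits,KP}. The Kottwitz homomorphism $\kappa$ maps $G(F)$ onto a cyclic group $\Omega$, of order $n$ in the split case and $\gcd(2,n)$ otherwise. Every compact subgroup of $G(F)$ lies in the stabilizer $U_x$ of a point $x$ of the building. The parahoric subgroup at $x$ is $P_x=U_x\cap\ker\kappa$, and $\ker\kappa$ is the product of $P_x$ and the image of $\Gt(F)$. Put $\Omega_x=\kappa(U_x)$, and write $[x]$ for the prime-to-$p$ part of the order of the finite reductive quotient of $P_x$.

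We call $x$ \emph{standard} if $G$ is quasi-split and $x$ is a hyperspecial vertex, or a special vertex in the ramified case. The \emph{weight} of any point $x$ is
$$
\lambda(x)=\frac{[x_0]}{[x]\,|\Omega_x|},
$$
where $x_0$ is a standard point for the quasi-split inner form of $G$. For even $n$ we call $(A,\sigma)$ \emph{odd} if either $E$ is a field and $G$ is not quasi-split, or $E$ is split and $A_0$ has Hasse invariant $a/n$ with $a$ odd.

\begin{lemma}
\label{lem-local}
Fix $E/F$.
\begin{enumerate}
\item
Standard points have weight~$1$ and trivial $\Omega_x$. They form two $G(F)$-orbits if $E$ is ramified and $n$ is odd, and one orbit otherwise.
\item
All other points have weight${}>1$, with one exception. If $n=3$, $q=2$, $E$ is split and $A_0$ is a division algebra, then the building is a single point, of weight~$1$, and $\Omega_x=\Omega$.
\item
Suppose $n\equiv2$ mod~$4$. The least weight that occurs for odd $(A,\sigma)$ is
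$$
\lambda^\odd=\frac12\prod_{i=1}^{m}(q^{2i-1}-1),\qquad
\frac{q^n-1}{q+1}\qquad\hbox{or}\qquad\frac{q^m-1}{2}
$$
in the split, inert or ramified case respectively. It occurs for just one $(A,\sigma)$ and one orbit of points, which are vertices. Let $\Omega^\odd\subseteq\Omega$ be trivial in the inert case and of order~$2$ otherwise. Then $\Omega_x\supseteq\Omega^\odd$ whenever $(A,\sigma)$ is odd, with equality at these vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $E$ is split, $A_0$ has index $r$, and $n=rs$. The facet of $x$ corresponds to a cyclically ordered partition $s=s_1+\dots+s_t$, and
$$
(q-1)[x]=\prod_{i=1}^t\prod_{j=1}^{s_i}(q^{rj}-1).
$$
The group $\Omega$ rotates the $s$ types of vertices, and the kernel of this action has order $r$ and lies in $\Omega_x$. So $e:=|\Omega_x|$ equals $ru$, where the partition is invariant under a rotation of order $u$. Therefore
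$$
(q-1)[x]\leq\prod_{j=1}^{n/e}(q^{rj}-1)^u\leq\prod_{j=1}^{n/e}(q^{ej}-1).
$$
This gives
$$
\lambda(x)\geq\lambda_e:=\frac1e\prod_{0<j<n,\ e\nmid j}(q^j-1),
$$
with equality just if $x$ is a vertex, in which case $e=r$. Now $\lambda_1=1$. For $e>1$ we have $\lambda_e\geq(q^{n-1}-1)/n$, which exceeds $1$ unless $(n,q)=(3,2)$; in that case $\lambda_3=1$. If $n\equiv2$ mod~$4$ then $(A,\sigma)$ is odd just if $r$ is even, and for even $e>2$ we have $\lambda_e/\lambda_2\geq2(q^{n-2}-1)/n>1$. Since $G(F)$ is transitive on vertices, the split case follows.

When $E$ is a field we need only compute the weights of vertices. Indeed, if $y\neq x$ is a vertex of the facet of $x$, then $[y]/[x]$ is the index of a proper parabolic subgroup of a finite reductive group. It is at least~$3$, while $|\Omega|\leq2$, so $\lambda(x)>\lambda(y)$. We read off the reductive quotients at vertices, up to isogeny, from the tables in \cite[\S4]{Tits}, which hold in all residue characteristics.

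In the inert case they are $({\rm U}_a\times{\rm U}_b)/{\rm U}_1$ with $a+b=n$. For even $n$, the numbers $a,b$ are odd just if $(A,\sigma)$ is, and $\Omega$ exchanges the types $(a,b)$ and $(b,a)$. So $\Omega_x$ is trivial unless $a=b$. If $b\leq a$ then
$$
\frac{[x_0]}{[x]}=\prod_{j=1}^b\frac{q^{n+1-j}-(-1)^{n+1-j}}{q^j-(-1)^j}.
$$
The first factor is at least $3$, the second exceeds~$2$, and the others are at least~$1$. All the claims follow.

In the ramified case write $s(a)=\prod_{j=1}^a(q^{2j}-1)$. For $a+b=m$, the number $g_a=s(m)/s(a)s(b)$ is $1$ if $ab=0$, and otherwise is at least $(q^{2m}-1)/(q^2-1)>q^m$. For odd $n$ the quotients are $\SO_{2a+1}\times\Sp_{2b}$, the weights are $g_a$, and the standard vertices are those with $a=0$ or $b=0$. For even $n$ the quotients are $\SO^\pm_{2a}\times\Sp_{2b}$, with the plus sign in the quasi-split case. The value $a=0$ occurs only in that case. It gives the two standard types, which $\Omega$ exchanges. Every other type is preserved by $G(F)$ and has weight $g_a(q^a\pm1)/2>1$. If $(A,\sigma)$ is odd then $G(F)$ preserves all types, so $\Omega_x=\Omega$ for every point $x$, and the weight is least exactly when $a=m$.
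\end{proof}

\section{The lattices associated to a CM field}
\label{sec-global}

Let $K$ be a finite extension of $\Q_p$. Throughout, $\ell$ is a CM field, $k$ is its maximal totally real subfield, $d=[k:\Q]$, and $\chi$ is the quadratic character of $\ell/k$. We call a CM subfield $\ell$ of $K$ \emph{admissible} if $k$ is dense in $K$. Such fields exist, by Krasner's lemma and weak approximation, and every CM subfield of $\Q_p$ is admissible. The inclusion in $K$ determines a prime $\fP$ of $\ell$, over a place $v_0$ of $k$ that splits in $\ell$.

Let $(A,\sigma)$ be a central simple $\ell$-algebra of degree $n$ with unitary involution over $k$, and define $G$ and $\Gt$ as before. We assume that $G$ is compact at every real place and that $A\otimes_\ell K$ is a matrix algebra. This identifies $G(K)$ with $\PGL_n(K)$, uniquely up to conjugation. For each finite place $v\neq v_0$ choose a point $x_v$ in the building of $G(k_v)$, such that $U=\prod U_{x_v}$ is a compact open subgroup of the adelic group away from $v_0$. Almost all $x_v$ are then standard. We call $x=(A,\sigma,(x_v))$ a \emph{datum} over $\ell$. The group
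$$
\G_x=G(k)\cap U
$$
is a lattice in $\PGL_n(K)$. A lattice conjugate to a subgroup of some $\G_x$ is said to be \emph{associated} to $\ell$.

\begin{lemma}
\label{lem-arithmetic}
Every lattice in $\PGL_n(K)$ is associated to a unique admissible field.
\end{lemma}

\begin{proof}
Since $n\geq3$, Margulis' theorem \cite[ch.~IX]{Margulis} applies to the lattice $\G$. It provides a number field $k$ with a completion $k_{v_0}=K$, and a $k$-form $G$ of $\PGL_n$ that is compact at all archimedean places, such that $\G$ is commensurable with the group of points of $G$ integral away from $v_0$. Compactness forces $k$ to be totally real and $G$ to be an outer form attached to a CM extension $\ell$. This lies in $K$ because $G$ splits over $K$. Since $G$ is adjoint, $\G\subseteq G(k)$ by \cite[1.2]{BP}. The closure of $\G$ in the adelic group away from $v_0$ is compact, so it lies in some $U$ as above. Finally, $k$ is the field generated by the traces of $\G$ in the adjoint representation, and the Zariski-dense subgroup $\G$ determines the $k$-structure $G$. So $\G$ determines $\ell$.
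\end{proof}

Now we define the ingredients of the covolume. Write $L(s,\chi^j)$ for $\zeta_k(s)$ when $j$ is even and for $L(s,\chi)$ when $j$ is odd, and put
$$
b_j(\ell)=2^{-d}\,|L(1-j,\chi^j)|,\qquad Z_n(\ell)=b_2(\ell)b_3(\ell)\cdots b_n(\ell).
$$
Let $B$ be the quotient of the class group $\Cl(\ell)$ by $\fP$ and the ideals of $k$. With $\Cl^+(k)$ the narrow class group and $\fa$ varying over the ideals of $\ell$, put
$$
C=\begin{cases}
B/B^n&\hbox{if $n$ is odd,}\\
\bigl(\Cl^+(k)\times B\bigr)/\{(N_{\ell/k}\fa,\fa^m)\}&\hbox{if $n$ is even.}
\end{cases}
$$
We say that $(n,\ell)$ is \emph{obstructed} if $n\equiv2$ mod~$4$ and $d$ is odd. In this case, for a finite place $v\neq v_0$ of $k$ with prime ideal $\fq$, let $o_v$ be $1$ if $v$ is inert in $\ell$, and otherwise the order of $(\fq,1)$ in $C$. Put
$$
\e_n(\ell)=\min_{v\neq v_0}\,o_v\lambda_v^\odd,
$$
where subscripts $v$ refer to section~\ref{sec-local} with $F=k_v$. In the unobstructed case put $\e_n(\ell)=1$. Finally, define
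$$
\mu_n(\ell)=\gcd(2,n)\,\e_n(\ell)\,Z_n(\ell)/|C|.
$$

\begin{lemma}
\label{lem-class-group}
The cokernel of $\kappa:G(k)\to\bigoplus_{v\neq v_0}\Omega_v$ is $C$. In the obstructed case the image of $\Omega_v^\odd$ in it has order $o_v$.
\end{lemma}

\begin{proof}
Let $\GU$ be the group of similitudes of $(A,\sigma)$, with multiplier $\nu$, and let $T$ be the torus $\GU/\Gt$. By Hilbert's theorem 90, $\GU\to G$ is onto on points over $k$ and over each $k_v$. By the Hasse principle for $\Gt$ \cite[thm.~6.6]{PR}, the image of $\GU(k)$ in $T(k)$ consists of the elements with totally positive multiplier. The Kottwitz homomorphism is functorial, and for $\GU$ it factors through that of $T$. So we can compute in $T$.

For odd $n$, the map ${\rm Nrd}/\nu^m$ identifies $T$ with $R_{\ell/k}\Gm$, and the positivity condition is automatic. The targets of the local Kottwitz maps of $T$ add up to the ideal group $I_\ell$. The scalars contribute the ideals $\fa^{m+1}\bar\fa^{-m}$. The quotient by these has order $|\Omega_v|$ at each $v$, so it is $\bigoplus\Omega_v$. These ideals generate $I_kI_\ell^n$. Dividing also by $\Omega_{v_0}$ and the principal ideals leaves $B/B^n$.

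For even $n$, the map $(\nu,{\rm Nrd}/\nu^m)$ identifies $T$ with the product of $\Gm$ and the norm-one torus. The latter is $(R_{\ell/k}\Gm)/\Gm$, via $y\mapsto y/\bar y$. So the targets add up to $I_k\times(I_\ell/I_k)$, and the scalars contribute the pairs $(N_{\ell/k}\fa,\fa^m)$. At a split, inert or ramified place the quotient by these is
$$
\Z^2/\langle(1,m),(1,-m)\rangle,\qquad\Z/2\qquad\hbox{or}\qquad(\Z\times\Z/2)/\langle(1,m)\rangle.
$$
Again it has order $|\Omega_v|$, so it is $\Omega_v$. Dividing by $\Omega_{v_0}$ and the global elements leaves $C$. If $m$ is odd then $(1,0)$ has order~$2$ in the first and third groups, which proves the last claim.
\end{proof}

\begin{lemma}
\label{lem-covolume}
Let $C_x$ be the quotient of $C$ by the images of all the $\Omega_{x_v}$. Then $\G_x$ has covolume
$$
\frac{\gcd(2,n)\,Z_n(\ell)}{|C_x|}\prod_{v\neq v_0}\lambda(x_v).
$$
The data $(A,\sigma,(y_v))$ with $y_v\in G(k_v)x_v$ for all $v$ form $|C_x|$ orbits under $G(k)$.
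\end{lemma}

\begin{proof}
Write $\A_f$ for the finite adeles of $k$. We use Prasad's formula in the form given by Gross \cite{Gross} and by Gan, Hanke and Yu \cite[\S2]{GHY}. It says that if the product of parahoric subgroups $\PGL_n(\cO_K)\times\prod P_{x_v}$ has measure~$1$, then $G(k)\backslash G(\A_f)$ has measure
$$
\tau(G)\,Z_n(\ell)\prod_{v\neq v_0}[x_{0,v}]/[x_v].
$$
Here $\tau(G)$ is the Tamagawa number. Adjoint groups satisfy the Hasse principle, so $\tau(G)$ is the number of Galois-invariant characters of the center of $\Gt$ \cite{Sansuc,Kottwitz-Tamagawa}, namely $\gcd(2,n)$. Rescale so that $\PGL_n(\cO_K)\times U$ has measure~$1$. The total becomes $\gcd(2,n)Z_n(\ell)\prod\lambda(x_v)$, and the covolume of $\G_x$ is the measure of $G(k)\backslash N$, where $N=G(k)G(K)U$.

The image $H$ of $\Gt(\A_f)$ contains the commutator subgroup of $G(\A_f)$. By strong approximation \cite[thm.~7.12]{PR}, $H\subseteq N$. So $N=G(k)HG(K)U$ is a normal subgroup, and it is unchanged when $U$ is replaced by a conjugate. The description of $\ker\kappa$ in section~\ref{sec-local} and lemma~\ref{lem-class-group} show that $G(\A_f)/N=C_x$. This proves the formula. The orbits in the last claim correspond to the double cosets $G(k)gG(K)U$, and these are the cosets $Ng$.
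\end{proof}

\begin{theorem}
\label{thm-one-field}
The smallest covolume of a lattice in $\PGL_n(K)$ associated to the admissible field $\ell$ is $\mu_n(\ell)$. The number of conjugacy classes attaining it is as follows.
\begin{enumerate}
\item
If $n$ is odd, it is $2^r3^t|C|$. Here $r$ is the number of finite places of $k$ ramified in $\ell$. If $n>3$ then $t=0$. If $n=3$ then $t$ counts the places $v\neq v_0$ with residue field $\F_2$ that split in $\ell$ into primes with trivial class in $C$.
\item
If $n$ is even and $(n,\ell)$ is unobstructed, it is $|C|$.
\item
If $(n,\ell)$ is obstructed, it is $\sum|C|/o_v$, summed over the places $v\neq v_0$ with $o_v\lambda_v^\odd=\e_n(\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The pairs $(A,\sigma)$, up to $\ell$-linear isomorphism, are classified by the first Galois cohomology of the quasi-split adjoint group \cite[\S29]{KMRT}. By the Hasse principle and \cite[prop.~2.6]{Kottwitz}, such a pair is determined by its localizations. These may be prescribed freely, almost all quasi-split, provided that their invariants in $\Z/\gcd(2,n)$ sum to zero. For even $n$, the invariant at a finite place is nonzero just for the odd pairs. The invariant of a Hermitian form is the norm residue symbol of $(-1)^m\det$, so at each real place it is $m$ mod~$2$. Thus there is no condition for odd $n$, while for even $n$ the number of odd places must be congruent to $md$ mod~$2$.

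In the unobstructed case there is therefore a datum with every $x_v$ standard. By lemmas~\ref{lem-local} and~\ref{lem-covolume} its covolume is $\mu_n(\ell)$, and no datum does better. Equality holds just if all the weights are $1$ and $C_x=C$. So every $x_v$ must be standard, except that at each of the $t$ places in (1) the Hasse invariant may be $0$, $1/3$ or $2/3$.

In the obstructed case some $v\neq v_0$ is odd. Then $\lambda(x_v)\geq\lambda_v^\odd$ and $|C_x|\leq|C|/o_v$, so the covolume is at least $\mu_n(\ell)$. Equality holds just if $o_v\lambda_v^\odd=\e_n(\ell)$, the point $x_v$ is one of the vertices in lemma~\ref{lem-local}(3), and all the other points are standard. Such data exist by the first paragraph.

Lemmas~\ref{lem-local}(1) and~\ref{lem-covolume} now show that the stated numbers count the minimizing data up to isomorphism. It remains to recover a minimizing datum from its lattice. A conjugacy between $\G_x$ and $\G_{x'}$ is an isomorphism $G\to G'$, defined over $k$ by Zariski density. It comes from an isomorphism $(A,\sigma)\to(A',\sigma')$ of $k$-algebras with involution \cite[\S26]{KMRT}. This is $\ell$-linear, because the conjugacy is an inner automorphism of $\PGL_n(K)$. By strong approximation, the closure of $\G_x$ in $G(k_v)$ contains the image of the $\Gt(k_v)$-stabilizer of $x_v$. Since $x_v$ is a vertex, this group fixes no other point. So the isomorphism carries $x_v$ to $x'_v$.
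\end{proof}

\section{Class numbers and discriminants}
\label{sec-bounds}

In this section we show that only finitely many fields compete. Write $D$ and $\Delta$ for the absolute discriminants of $\ell$ and $k$, so $D\geq\Delta^2$. Let $w$ be the number of roots of unity in $\ell$. Since $\phi(w)$ divides $2d$, we have $w\leq8d^2$. Let $h$ be the order of the cokernel of $\Cl(k)\to\Cl(\ell)$. Put $\eta=1/2$ if $\ell/k$ is unramified at all finite places, and $\eta=1$ otherwise. By class field theory the norms from $\ell$ have index $1/\eta$ in $\Cl^+(k)$. So whatever $K$ is,
\begin{equation}
\label{eq-h}
\mu_n(\ell)\geq
\begin{cases}
Z_n(\ell)/h&\hbox{for all $n$,}\\
2\eta\,\e_n(\ell)Z_n(\ell)/h&\hbox{for even $n$.}
\end{cases}
\end{equation}

Put $c_j=(j-1)!/(2\pi)^j$, and let $f_j$ be $\Delta$ for even $j$ and $D/\Delta$ for odd $j$. The functional equation reads
\begin{equation}
\label{eq-functional}
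b_j=f_j^{\,j-1/2}\,c_j^d\,L(j,\chi^j).
\end{equation}
Each Euler factor of $\zeta_k(j)$ and of $\zeta_k(j)L(j+1,\chi)$ exceeds~$1$. So for even $j$,
\begin{equation}
\label{eq-pairs}
b_j>\Delta^{j-1/2}c_j^d,\qquad
b_jb_{j+1}>\frac{D^{j+1/2}}{\Delta}(c_jc_{j+1})^d\geq D^j(c_jc_{j+1})^d.
\end{equation}
We have $c_2c_3=1/16\pi^5$, $c_4>1/260$ and $c_5>1/409$. Also $c_j>1/537$ for all $j$, and $c_j>1/513$ for all even $j$. In particular $5^{j-1/2}c_j>1$ for $j\geq4$.

The smallest values of $\Delta$ for $d=2,3,4,5$ are $5$, $49$, $725$, $14641$, and $\Delta>8.18^d$ for all $d\geq6$; see \cite{Voight}. So $f_j\geq\Delta\geq5^{d-1}$, and
\begin{equation}
\label{eq-tail}
\frac{Z_n(\ell)}{Z_3(\ell)}\geq\prod_{j=4}^nc_j\bigl(5^{j-1/2}c_j\bigr)^{d-1}\geq c_4\cdots c_n.
\end{equation}

\begin{lemma}
\label{lem-class-number}
Put $X=D^{3/2}/(4\pi^4)^d$. Then $Z_3(\ell)/h>X/2w$, and if $d=1$ then $Z_3(\ell)/h>X/w$. If $d\geq6$ then $X>1.4^d$.
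\end{lemma}

\begin{proof}
The relative class number of $\ell$ is $Qw2^{-d}L(0,\chi)$, where $Q\in\{1,2\}$ is the unit index \cite[ch.~4]{Washington}. If an ideal of $k$ becomes $(\alpha)$ in $\ell$, then $\alpha/\bar\alpha$ is a root of unity. This embeds the kernel of $\Cl(k)\to\Cl(\ell)$ into the group of roots of unity modulo those of the form $u/\bar u$ with $u$ a unit. That group has order $2/Q$. Hence $h\leq2w2^{-d}L(0,\chi)$, and for $d=1$ the first factor $2$ may be omitted.

We bound $L(0,\chi)$ by a standard monotonicity argument. The function
$$
\Lambda(s)=(D/\Delta)^{s/2}\Bigl(\pi^{-(s+1)/2}\,\Gamma\bigl(\tfrac{s+1}2\bigr)\Bigr)^dL(s,\chi)
$$
is entire of order~$1$ and satisfies $\Lambda(s)=\Lambda(1-s)$. Its zeros $z$ have real part less than~$1$, so $\Lambda'(s)/\Lambda(s)=\sum_z{\rm Re}\,(s-z)^{-1}$ is positive for real $s\geq1$. Thus
$$
L(0,\chi)=\Lambda(1)\leq\Lambda(2)=(D/\Delta)(2\pi)^{-d}L(2,\chi).
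$$
Together with \eqref{eq-functional} this gives
$$
\frac{Z_3(\ell)}{h}\geq\frac{X}{2w}\cdot\frac{\zeta_k(2)L(3,\chi)}{L(2,\chi)},
$$
and each Euler factor of the last fraction exceeds~$1$. The final claim holds because $8.18^3/4\pi^4>1.4$.
\end{proof}

\begin{theorem}
\label{thm-all-K}
Let $n\geq3$ and let $K$ be any finite extension of $\Q_p$. The smallest covolume of a lattice in $\PGL_n(K)$ is the minimum of $\mu_n(\ell)$ over the admissible $\ell\subset K$. The densest lattices are those counted in theorem~\ref{thm-one-field} for the minimizing fields. Furthermore
$$
\mu_n(\ell)>\frac{c_4\cdots c_n}{16d^2}\cdot\frac{D^{3/2}}{(4\pi^4)^d},
$$
and only finitely many CM fields, of effectively bounded degree and discriminant, make the right side smaller than a given number.
\end{theorem}

\begin{proof}
The inequality combines \eqref{eq-h}, \eqref{eq-tail} and lemma~\ref{lem-class-number}. An upper bound for its right side bounds $d$, since $X>1.4^d$ for $d\geq6$, and then it bounds $D$. So the minimum exists. The rest is lemma~\ref{lem-arithmetic} and theorem~\ref{thm-one-field}.
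\end{proof}

\begin{theorem}
\label{thm-large}
For fixed $p$ and all large $n$, the densest lattices in $\PGL_n(\Q_p)$ are associated to the imaginary quadratic subfield of $\Q_p$ of smallest absolute discriminant. For fixed $n$, the smallest covolume in $\PGL_n(\Q_p)$ is unbounded as $p$ varies, and infinitely many minimizing fields occur.
\end{theorem}

\begin{proof}
Call this quadratic field $\ell'$, with absolute discriminant $D'$. Using a ramified prime shows $\e_n(\ell')\leq D'^{\,n/2}$. By lemma~\ref{lem-class-number}, $Z_3(\ell)/h$ has a positive lower bound independent of $\ell$. Also $\prod_{j\geq2}\zeta(j)$ converges. So \eqref{eq-h}, \eqref{eq-functional} and \eqref{eq-tail} give a constant $a>0$, depending only on $p$, such that for any other CM field $\ell\subset\Q_p$ the ratio $\mu_n(\ell)/\mu_n(\ell')$ is at least
$$
aD'^{\,-n/2}\prod_{j=4}^n\frac{c_j}{D'^{\,j}}
\qquad\hbox{or}\qquad
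aD'^{\,-n/2}\prod_{5\leq j\leq n,\ j\ \odd}\Bigl(1+\frac1{D'}\Bigr)^{j-1/2}
$$
according to whether $d\geq2$ or $d=1$. Both tend to infinity with $n$.

Next, any finite set of CM fields lies in a Galois CM field, in whose Galois group complex conjugation is central. By Chebotarev's theorem it is the Frobenius element of infinitely many primes $p$. For these, none of the given fields embeds in $\Q_p$. Together with the finiteness in theorem~\ref{thm-all-K}, this proves the remaining claims.
\end{proof}

\section{The densest lattices in $\PGL_n(\Q_p)$}
\label{sec-Qp}

In this section we rank the CM fields of smallest covolume. We write $\zeta_a$ for a primitive $a$th root of unity. We call $\Q(\zeta_3)$, $\Q(\zeta_4)$, $\Q(\sqrt{-7})$ and $\Q(\sqrt{-2})$ the \emph{basic} fields; they have $D=3,4,7,8$. We say that $\ell'$ \emph{beats} $\ell$ if $\mu_n(\ell')<\mu_n(\ell)$, for all choices of $p$-adic fields in which they are admissible.

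The formula for $L$-values in terms of generalized Bernoulli numbers \cite[thm.~4.2]{Washington} gives the following.
\begin{equation}
\label{eq-values}
\begin{array}{c|cccccc}
&b_2&b_3&b_4&b_5&b_6&b_7\\ \hline
\Q(\zeta_3)&1/24&1/9&1/240&1/3&1/504&7/3\\
\Q(\zeta_4)&1/24&1/4&1/240&5/4&1/504&61/4\\
\Q(\sqrt{-7})&1/24&8/7&1/240&16&1/504&584\\
\Q(\sqrt{-2})&1/24&3/2&1/240&57/2&1/504&2763/2\\
\Q(\zeta_5)&1/120&1/5&1/240&293/25&67/2520&21169/5
\end{array}
\end{equation}
For these five fields $C$ is always trivial, and $Z_3$ is $1/216$, $1/96$, $1/21$, $1/16$ and $1/600$. Similarly, $Z_3$ is $1/864$, $1/147$, $1/128$ and $1/8$ for $\Q(\zeta_{12})$, $\Q(\zeta_7)$, $\Q(\zeta_8)$ and $\Q(\sqrt{-11})$, all of which have class number~$1$.

When $k=\Q$ every $o_v$ is $1$. Comparing the expressions in lemma~\ref{lem-local}(3) shows that for $n\equiv2$ mod~$4$, a basic field with ramified prime $q$ has
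\begin{equation}
\label{eq-epsilon}
\e_n=(q^m-1)/2,
\end{equation}
with one exception. For $\Q(\sqrt{-7})$ with $n=6$ and $p\neq2$, the split prime $2$ is available, and $\e_6$ is $217/2$ instead of $171$.

\begin{lemma}
\label{lem-n=3}
Suppose $\ell$ is neither basic nor $\Q(\zeta_a)$ with $a=5,7,8,12,15$. Then $Z_3(\ell)/h$ exceeds $1/216$ if $3\mid w$, exceeds $1/96$ if $3\nmid w$ and $4\mid w$, and exceeds $1/16$ otherwise.
\end{lemma}

\begin{proof}
We apply lemma~\ref{lem-class-number}. If $d=1$ then either $D=11$ and $Z_3/h=1/8$, or $D\geq15$ and $X/2>1/16$. If $d\geq6$ then it is enough that $w\leq8\cdot1.4^d$. For $d\geq24$ this follows from $w\leq8d^2$. For $d<24$, $w$ has at most three prime factors, so $w\leq\frac{15}4\phi(w)<8d<8\cdot1.4^d$.

Now suppose $2\leq d\leq5$ and $\ell$ is not cyclotomic. Then either $w\in\{2,4,6,8,12\}$ or $(d,w)=(4,10)$. In the latter case $\ell=k(\zeta_5)$. If $k/\Q(\sqrt5)$ is unramified over~$5$ then $D=25\Delta^2\geq3625^2$. Otherwise $125$ divides $\Delta$. By \cite{Voight}, the only such $\Delta$ below $3100$ are $1125$ and $2000$, which make $\ell$ cyclotomic. So $D\geq3100^2$ and $X>5/4$, which is enough.

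For $w\in\{2,4,6,8,12\}$ it is enough that $X>1/4$. This always holds for $d=5$. For $d=2,3,4$ it holds unless $D$ is less than $1130$, $60300$ or $3.22\cdot10^6$ respectively. By the tables of number fields \cite{JR,CDO}, the only non-cyclotomic CM fields in these ranges are nine quartic ones. Five contain $\zeta_3$ and have
$$
(\Delta,D)=(5,225),\ (21,441),\ (8,576),\ (24,576),\ (33,1089).
$$
Two contain $\zeta_4$ and have $(\Delta,D)=(5,400)$, $(28,784)$. The last two have $(\Delta,D)=(5,1025)$, $(8,1088)$.

There remain these nine fields and $\Q(\zeta_a)$ for $a=9,11,16,20,24$. All have class number~$1$, so \eqref{eq-pairs} gives $Z_3/h>D^{5/2}/\Delta(16\pi^5)^d$. For $D=225$, $441$ and for $\Q(\zeta_9)$ this exceeds $1/176$. For the others it exceeds $1/96$, and for $D=1025$, $1088$ and $\Q(\zeta_{11})$ it exceeds $1/5$.
\end{proof}

To pass from $n=3$ to larger $n$ we compare $\ell$ with a basic field $\ell'$, of absolute discriminant $D'$. Put
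$$
R=\frac{Z_3(\ell)}{hZ_3(\ell')},\qquad\rho_j=\frac{b_j(\ell)}{b_j(\ell')},\qquad
S_n=\begin{cases}
\rho_4\cdots\rho_n&\hbox{$n$ odd,}\\
\eta\,\rho_4\cdots\rho_n\,\e_n(\ell)/\e_n(\ell')&\hbox{$n$ even.}
\end{cases}
$$
By \eqref{eq-h}, $\mu_n(\ell)/\mu_n(\ell')\geq RS_n$.

\begin{lemma}
\label{lem-quadratic}
A basic field beats every imaginary quadratic field of larger absolute discriminant, except that $\Q(\sqrt{-2})$ beats $\Q(\sqrt{-7})$ when $n=6$, $10$, $14$ or~$18$.
\end{lemma}

\begin{proof}
Suppose $d=1$ and $D>D'$. Then $R>1$ by \eqref{eq-values} and lemma~\ref{lem-n=3}. Also $\eta=1$, and $\rho_j=1$ for even $j$. For odd $j\geq5$,
$$
\rho_j\geq(D/D')^{j-1/2}/\zeta(j)^2>(D/D')^{j-1/2}/1.08>1.
$$
So we are done unless $n\equiv2$ mod~$4$. We are also done if $D'$ is even, since $(2^m-1)/2$ is the smallest possible value of $\e_n$.

Suppose $D'\in\{3,7\}$ and $(D',D)\neq(7,8)$, so that $D/D'\geq4/3$. Replace $\e_n(\ell')$ by its upper bound \eqref{eq-epsilon}. Increasing $n$ by $4$ multiplies this bound by less than $50$, does not decrease $\e_n(\ell)$, and multiplies $\rho_4\cdots\rho_n$ by more than $(4/3)^{15}/1.08^2>64$. So it suffices to treat $n=6$. There $\e_6(\ell)\geq7/2$, and $\e_6(\ell)\geq13$ if $D$ is odd. If $D'=3$ then $R\geq9/4$ and $R\rho_5>7>26/7$. If $D'=7$ and $D$ is even then $D\geq20$ and $\rho_5>100>342/7$. If $D'=7$ and $D$ is odd then we need $R\rho_5>171/13$. For $D=11$ we have $R=21/8$ and $\rho_5>7$, and for $D\geq15$ we have $\rho_5>28$.

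Finally take $(D',D)=(7,8)$. For $n=6$ use \eqref{eq-values}. For $n\geq10$,
$$
\frac{\mu_n(\ell)}{\mu_n(\ell')}=e^\delta\Bigl(\frac87\Bigr)^{m^2-(m+1)/2}\,\frac{2^m-1}{7^m-1},
\qquad|\delta|\leq2\sum_{j\geq3,\ j\ \odd}\log\zeta(j)<\frac12.
$$
Without the factor $e^\delta$, the logarithm of this expression is less than $-1$ for $m=5,7,9$, exceeds $1$ for $m=11$, and increases from then on.
\end{proof}

\begin{lemma}
\label{lem-higher-degree}
Suppose $n\geq4$ and $d\geq2$, and that $n\geq8$ if $\ell=\Q(\zeta_5)$. Then $\ell$ is beaten either by a basic subfield or by all four basic fields.
\end{lemma}

\begin{proof}
We first collect estimates from \eqref{eq-functional} and \eqref{eq-pairs}; in them $j$ is even. We have $\rho_j>\Delta^{j-1/2}c_j^{d-1}/\zeta(j)$. If $k=\Q(\sqrt5)$ then $\eta=1$, and otherwise $\Delta\geq8\cdot5^{d-2}$. It follows that
\begin{align*}
\eta\rho_4&=1,&\eta\rho_j&>13\cdot5^{j-6}\quad(j\geq6)&&\hbox{if $k=\Q(\sqrt5)$,}\\
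\eta\rho_4&>2,&\eta\rho_j&>88\cdot5^{j-6}\quad(j\geq6)&&\hbox{otherwise.}
\end{align*}
Put $D_0=D$ if $d=2$, and $D_0=400$ if $d\geq3$. In the latter case $D>20^d$: for $d=3$ the list in the proof of lemma~\ref{lem-n=3} gives $D\geq7^5$, and for $d\geq4$ we use $D\geq\Delta^2$. Since $20^jc_jc_{j+1}>1$ for $j\geq4$, we get
$$
\rho_j\rho_{j+1}>\frac{D^j(c_jc_{j+1})^{d-1}}{8^{j+1/2}\zeta(j)\zeta(j+1)}>\Bigl(\frac{D_0}8\Bigr)^j\frac{c_jc_{j+1}}{3.2}.
$$
We always have $D_0\geq125$, so $\rho_j\rho_{j+1}>15$ for $j\geq6$. Also $\rho_4\rho_5>1.8$ if $D_0\geq225$, and $\rho_4\rho_5>18$ if $D_0\geq400$.

By \eqref{eq-epsilon}, $\e_n(\ell')<7^{n/2}/2<15\cdot13\cdot5^{n-6}$ for even $n\geq8$, and $\e_6(\ell')\leq13$ unless $D'=7$. Grouping the $\rho_j$ in pairs therefore gives
$$
S_4=\eta\rho_4,\qquad S_n\geq\rho_4\rho_5\quad(n\geq5),
$$
except that for $n=6$ and $D'=7$ we only have $S_6\geq\rho_4\rho_5\cdot\eta\rho_6/171$.

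Suppose lemma~\ref{lem-n=3} applies to $\ell$, so $D_0\geq225$. In its three cases take $\ell'$ to be $\Q(\zeta_3)$, $\Q(\zeta_4)$ or an arbitrary basic field. Then $R>1$. If $D'=7$ then $D_0\geq400$, and $18\cdot13>171$. So $S_n\geq1$ in all cases, as required.

Five fields remain, all of class number~$1$. For four of them the following bounds hold for all $n\geq4$ and give $RS_n>1$.
$$
\begin{array}{c|cccc}
\ell&\Q(\zeta_8)&\Q(\zeta_{15})&\Q(\zeta_7)&\Q(\zeta_{12})\\ \hline
\ell'&\Q(\zeta_4)&\Q(\zeta_3)&\Q(\sqrt{-7})&\Q(\zeta_3)\\
R&3/4&>3/5&1/7&1/4\\
S_n&>1.8&>2&>9&>11
\end{array}
$$
For $\Q(\zeta_{15})$ we used $Z_3>1/360$, from \eqref{eq-pairs}. For $\Q(\zeta_7)$ we used $\eta=1$ and $\rho_4>49^{7/2}c_4^2/\zeta(4)>11$. For $\Q(\zeta_{12})$ we used the exact values $\rho_4=23$ and $\rho_5=5/4$.

Finally let $\ell=\Q(\zeta_5)$, let $n\geq8$, and let $\ell'$ be any basic field. By \eqref{eq-values}, $Z_7(\ell)/Z_7(\ell')>1/3$. The estimates above give $\rho_8\cdots\rho_n/\e_n(\ell')>3$. So $\ell'$ beats $\ell$.
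\end{proof}

\begin{theorem}
\label{thm-table}
Suppose $n\geq3$ and one of $-1$, $-2$, $-3$, $-7$ is a square in $\Q_p$. Let $\ell$ be generated by the first number in the appropriate row below that lies in $\Q_p$.
$$
\begin{array}{l|l}
n=3&\zeta_{12},\ \zeta_5,\ \zeta_3,\ \zeta_7,\ \zeta_8,\ \zeta_4,\ \sqrt{-7},\ \sqrt{-2}\\
n=4&\zeta_5,\ \zeta_3,\ \zeta_4,\ \sqrt{-7},\ \sqrt{-2}\\
n=5&\zeta_3,\ \zeta_4,\ \zeta_5,\ \sqrt{-7},\ \sqrt{-2}\\
n=6&\zeta_3,\ \zeta_4,\ \zeta_5,\ \sqrt{-2},\ \sqrt{-7}\\
n=7&\zeta_3,\ \zeta_4,\ \sqrt{-7},\ \zeta_5,\ \sqrt{-2}\\
n=10,14,18&\zeta_3,\ \zeta_4,\ \sqrt{-2},\ \sqrt{-7}\\
\hbox{all other $n$}&\zeta_3,\ \zeta_4,\ \sqrt{-7},\ \sqrt{-2}
\end{array}
$$
Then the densest lattices in $\PGL_n(\Q_p)$ are associated to $\ell$, and their covolume is $\gcd(2,n)\e_n(\ell)Z_n(\ell)$. There is one of them if $n$ is even and there are two if $n$ is odd, with two exceptions when $n=3$: there is one if $\ell=\Q(\zeta_{12})$, and there are six if $\ell=\Q(\sqrt{-7})$ and $p\neq2$.
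\end{theorem}

\begin{proof}
Each row is in strictly increasing order of $\mu_n$, by lemma~\ref{lem-quadratic} and the values at the start of this section. Every CM field not in the row is beaten either by a subfield in the row or by all four basic fields. For $n\geq4$ this follows from lemmas~\ref{lem-quadratic} and~\ref{lem-higher-degree}. For $n=3$ it follows from lemma~\ref{lem-n=3}, together with the fact that $\Q(\zeta_5)$ beats $\Q(\zeta_{15})$. Since $\Q_p$ contains a basic field, every minimizing field is isomorphic to $\ell$. Being Galois, $\ell$ has only one copy in $\Q_p$. Now apply theorem~\ref{thm-one-field}. Here $C$ is trivial, and in the obstructed case just one place attains $\e_n(\ell)$. We have $(r,t)=(1,0)$ apart from the two exceptions, where $(r,t)=(0,0)$ and $(1,1)$.
\end{proof}

The hypothesis on $p$ holds for all $p<47$ and for a set of primes of density $15/16$. The comparisons in the proof do not depend on $K$, so they also prove the following.

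\begin{corollary}
\label{cor-universal}
Let $\ell$ be $\Q(\zeta_{12})$ if $n=3$, $\Q(\zeta_5)$ if $n=4$, and $\Q(\zeta_3)$ if $n\geq5$. For every $p$-adic field $K$, every lattice in $\PGL_n(K)$ has covolume at least $\mu_n(\ell)$. The bound is attained if and only if $K$ has an admissible subfield isomorphic to $\ell$. For $n=3,4,5,6$ it is $1/864$, $1/72000$, $1/155520$, $13/39191040$.
\qed
\end{corollary}

\begin{remark}
The last number gives a check on the obstructed case. It equals $1/5598720+1/6531840$, and these denominators are the orders of the projective isometry groups of the two unimodular Eisenstein lattices of rank~$6$, namely $\Z[\zeta_3]^6$ and the Coxeter-Todd lattice.
\end{remark}

\section{The lattices $P\G_L$ and $P\G_M$ in $\PGL_n(\Q_2)$}
\label{sec-Q2}

We finish by describing the densest lattices over $\Q_2$ concretely. Let $\cO$ be the ring of integers of $\ell=\Q(\sqrt{-7})\subset\Q_2$, and put $\theta=\sqrt{-7}$. Let $L$ be $\cO[\frac12]^n$ with the Hermitian form $\sum x_i\bar y_i$. The form reduces to the sum of $n$ squares on $L/\theta L=\F_7^n$. Choose a maximal totally isotropic subspace $W$ of this space. Since $-1$ is not a square mod~$7$, its dimension is $m-1$ if $n\equiv2$ mod~$4$, and $m$ otherwise. Let $M\subset L$ be the preimage of $W^\perp$. Write $P\G_L$ and $P\G_M$ for the images in $\PGL_n(\Q_2)$ of the isometry groups of $L$ and $M$. For $n=3$ these are the two groups of \cite{AK}.

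\begin{theorem}
\label{thm-Q2}
For every $n\geq3$, the smallest covolume of a lattice in $\PGL_n(\Q_2)$ is \eqref{eq-Q2}. Up to conjugacy, the lattices with this covolume are
\begin{enumerate}
\item $P\G_L$ and $P\G_M$, if $n$ is odd;
\item $P\G_M$ alone, if $n\equiv0$ mod~$4$;
\item $P\G_L$ alone, if $n\equiv2$ mod~$4$.
\end{enumerate}
For odd $n$ the two groups are not conjugate, and their intersection has index $\prod_{i=1}^m(7^i+1)$ in each.
\end{theorem}

\begin{proof}
Of the numbers in theorem~\ref{thm-table}, only $\sqrt{-7}$ lies in $\Q_2$. So that theorem and \eqref{eq-epsilon} give the covolume and the number of densest lattices. To identify them, let $G$ be the adjoint group of the standard Hermitian form on $\ell^n$. At each prime other than $2$ and $7$, $L$ and $M$ coincide and are self-dual, so they define a standard vertex. At $7$, the vertex defined by $L$ has reductive quotient of type $\SO_n$, of minus type if $n\equiv2$ mod~$4$. If $n\not\equiv2$ mod~$4$ then the vertex defined by $M$ has quotient of type $\Sp_{2m}$. By the proofs of lemma~\ref{lem-local} and theorem~\ref{thm-one-field}, the Hermitian lattices listed in each case give minimizing data. For odd $n$ the two data are not isomorphic, so their groups are not conjugate.

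Next we check that the group $\G_x$ of such a datum is the projective isometry group of the Hermitian lattice. Clearly it contains that group. An element of $\G_x$ is represented by a similitude that multiplies the lattice by a fractional ideal. Since $\cO$ has class number~$1$, we may rescale the similitude to preserve the lattice. Its multiplier is then a positive unit of $\Z[\frac12]$, hence a power of $2$. Since $2$ is the norm of the unit $(1+\theta)/2$ of $\cO[\frac12]$, a further rescaling makes it an isometry.

Finally suppose $n$ is odd. The intersection of the two groups is the $P\G_L$-stabilizer of $W$. By strong approximation, $P\G_L$ is transitive on the maximal totally isotropic subspaces of $L/\theta L$, of which there are $\prod_{i=1}^m(7^i+1)$. This gives the index in $P\G_L$. The index in $P\G_M$ is the same because the covolumes are equal.
\end{proof}

\end{document}
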